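\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Def}{Definition}
\newtheorem{rem}{Remark}

\def\F{\mathscr{F}}
\def\R{\mathscr{R}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\fdr{\textsc{fdr}}
\def\fdp{\textsc{fdp}}
\def\fnr{\textsc{fnr}}
\def\fnp{\textsc{fnp}}
\def\oP{o_{\mathbb P}}
\def\eps{\varepsilon}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Optimal Distribution-free Multiple Testing\\ at Every Sparsity Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider independent test statistics, each the sum of a nonnegative effect and a noise variable whose law is symmetric but otherwise unknown. We construct a procedure that controls the false discovery proportion with prescribed probability, in finite samples, for every such law. If the noise happens to be normal, the procedure is asymptotically as powerful as the best procedure that is told the noise law and the unordered list of effects. This holds for a growing number of effects bounded away from zero, whatever their proportion and their sizes. For general symmetric noise, under a mild condition on the characteristic function, the procedure matches the oracle threshold whenever the nulls are a majority. Both results are sharp. The proportion one half cannot be lowered for double-exponential noise, and among log-concave, asymptotically generalized Gaussian laws the normal is the only one for which no majority is needed.
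\end{abstract}

\section{Introduction}

The Benjamini--Hochberg (BH) procedure \citep{BH} needs the null distribution of the test statistics. The Barber--Cand\`es (BC) procedure \citep{BC} only needs that distribution to be symmetric. \citet{AC} asked whether this saving has a price in power. They showed that it has none to first order, in a location model with $n^{1-\beta}$ equal effects among $n$ hypotheses.

We answer the question at the level of the power itself, for unequal effects and for any proportion of false nulls. Once that proportion does not vanish, the BC procedure does pay a price, and can lose all of its power. Our first contribution is a distribution-free procedure that pays none. Our second is to determine how far this can go: the answer depends on the noise, and it singles out the normal law.

\subsection{The model and the error criteria}

Let $\cS$ be the class of continuous distributions on $\mathbb R$ that are symmetric about 0. We observe
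\begin{equation}\label{model}
X_i=\mu_i+Z_i,\qquad \mu_i\ge 0,\qquad Z_1,\dots,Z_n \text{ IID with law } \Psi\in\cS,
\end{equation}
and test the hypotheses $\mu_i=0$. Both $\mu=(\mu_1,\dots,\mu_n)$ and $\Psi$ are unknown. For a finite measure $\nu$ we write $\nu(t)=\nu([t,\infty))$, $\nu\{0\}$ for the mass at 0, and $|\nu|$ for the total mass.

Let $\F=\{i:\mu_i>0\}$ and $m=|\F|$. A procedure returns a set $\R$ of rejections, with
\[
\fdp(\R)=\frac{|\R\setminus\F|}{|\R|},\qquad \fnp(\R)=\frac{|\F\setminus\R|}{m},
\]
where $0/0=0$. Their expectations are $\fdr(\R)$ and $\fnr(\R)$. The power is $1-\fnr$, and the risk is $\fdr+\fnr$. Throughout, $q\in(0,1)$ is fixed and $\delta=\delta_n\in(0,1/2]$.

\begin{Def}
A procedure is \emph{valid} if $\P(\fdp(\R)>q)\le\delta$ for all $\mu\in[0,\infty)^n$ and all $\Psi\in\cS$.
\end{Def}

A valid procedure has $\fdr\le q+\delta$. We constrain the FDP in probability because a constraint on its mean alone rewards procedures that occasionally reject everything \citep{RV,NW}.

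\subsection{The normal model}

Let $\fnr^\circ(\mu)$ be the infimum of the FNR over all permutation equivariant procedures that are told $\Psi$ and the unordered list of the $\mu_i$'s, and that satisfy $\P(\fdp>q)\le\delta$ at this one parameter value. The procedure $\hat\R_q$ of Section~\ref{sec:proc} is told nothing. The following is a special case of the results below.

\begin{cor}\label{cor:normal}
The procedure $\hat\R_q$ is valid for every $n$. Suppose that $\Psi$ is normal, $\delta_n\to0$ and $m_n/\log(1/\delta_n)\to\infty$. Then for every $d>0$,
\[
\sup_\mu\ \big|\fnr(\hat\R_q)-\fnr^\circ(\mu)\big|\to0,
\]
the supremum being over all $\mu\in(\{0\}\cup[d,\infty))^n$ with at least $m_n$ nonzero entries.
\end{cor}

There is no upper bound on $m$, and $m_n$ may grow arbitrarily slowly if $\delta_n$ decreases slowly enough.

\begin{rem}
In the sparse regime, the results of \citet{AC} were refined by \citet{RRJW}, who obtained rates, and by \citet{ACR}, who found the sharp minimax risk over all procedures. The procedures studied in those two papers use the null distribution. So do the oracle results of \citet{SC} for a fixed proportion of false nulls.
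\end{rem}

\subsection{Multiple testing under symmetry}

The BC procedure estimates the number of nulls above $t$ by the number of statistics below $-t$. False nulls fall below $-t$ too, so the estimate is biased, by a quantity of order $n$ when a fixed fraction of the effects is bounded. If the alternatives are arbitrary this cannot be avoided, because the null component is not identifiable. \citet{AJ} identify instead the largest symmetric component of the mixture, and \citet{XFISW} use the resulting upper bound on the local FDR. Likewise, with arbitrary alternatives, \citet{RV} show that the BH procedure with known null cannot be mimicked when $m\gg n/\log n$, even if the null is known to be normal.

In the location model \eqref{model} the bias can be removed. Here is what the general results give for other noise laws. Following \citet{AC}, we call $\Psi$ asymptotically generalized Gaussian (AGG) with exponent $\gamma$ if, after rescaling, $\log\Psi(x)\sim-x^\gamma/\gamma$ as $x\to\infty$.

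\begin{cor}\label{cor:agg}
Let $\Psi\in\cS$ be AGG with exponent $\gamma\ge1$ and have a log-concave density, and let $\delta_n=1/n$. Draw the $\mu_i$'s independently from a law $G$ on $[0,\infty)$ with $G\{0\}<1$. If $G\{0\}>1/2$, or if $\Psi$ is normal, then $\hat\R_q$ is asymptotically at least as powerful as the oracle threshold at any level $q'<q$. If $\Psi$ is not normal, there are $G$ and $q$ for which no valid procedure has this property.
\end{cor}

Our procedure can be viewed as a nonparametric version of the empirical null of \citet{Efron}. Earlier theory for the empirical null mostly concerns a normal null with unknown parameters \citep{JC,CDRV}. Here the center is known, and the scale and shape are not.

\subsection{Content}
Section~\ref{sec:oracle} defines the oracle. Section~\ref{sec:id} shows that the null distribution is identifiable. Section~\ref{sec:proc} defines the procedure and gives its performance, and Section~\ref{sec:limits} shows that the conditions are sharp. The proofs are in Section~\ref{sec:proofs}.

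\section{The oracle}\label{sec:oracle}

For $t\in(-\infty,\infty]$ let
\[
\R_t=\{i:X_i\ge t\},\qquad R(t)=|\R_t|,\qquad V(t)=|\R_t\setminus\F|.
\]
The \emph{oracle threshold procedure} $\R^*_q$ is the largest of the sets $\R_t$ with $\fdp(\R_t)\le q$. The \emph{oracle risk} of \citet{AC} is $\E\min_t[\fdp(\R_t)+\fnp(\R_t)]$. Both use the knowledge of $\F$. For log-concave noise they bound the performance of all procedures.

\begin{prp}\label{prp:lower}
Let $\Psi$ have a log-concave density, and let the entries of $\mu$ be arranged in uniformly random order. Any procedure, possibly randomized and depending on $\Psi$ and the unordered entries, has risk at least the oracle risk. If it satisfies $\P(\fdp>q)\le\delta$, then its FNR is at least $\fnr(\R^*_q)-\delta$.
\end{prp}

This is an instance of a classical exchange argument \citep{BG,Eaton}; see \citet{GS} and \citet{BMNT} for versions in variable selection. We include the short proof for completeness.

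\section{Identifying the null distribution}\label{sec:id}

Write $L_\nu(s)=\int e^{-sx}\,d\nu(x)$. We say that $\Psi$ is \emph{zero-free} if $L_\Psi(s)$ exists and is nonzero for every complex $s$. Normal laws are zero-free.

\begin{thm}\label{thm:id}
Let $G,G'$ be finite measures on $[0,\infty)$ and let $\Psi,\Psi'$ be symmetric probability measures with $G*\Psi=G'*\Psi'$. Then $G=G'$ and $\Psi=\Psi'$ in each of the following cases.
\begin{itemize}
\item[(a)] $G\{0\}>G((0,\infty))$, and the characteristic function of $\Psi$ is nonzero on a dense set.
\item[(b)] $\Psi$ is zero-free and $G'\{0\}>0$.
\end{itemize}
\end{thm}

Think of $(G,\Psi)$ as the truth and $(G',\Psi')$ as a rival explanation of the data. The rival needs no majority of nulls and no regularity. In case (b) it only needs to contain some nulls, and a rival without nulls cannot make a discovery false. This is why our procedure can be valid with no condition and still be optimal.

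\begin{rem}
That symmetric noise leaves the phase of the characteristic function intact is the basis of the work of \citet{BMV} and \citet{HWH} on finite mixtures, and of \citet{DH} on deconvolution. Part (a) rests on the classical fact that a minimum-phase filter is determined by its phase \citep{OS}. Part (b) places no restriction on $G$, and we have not found it in the literature. Its proof uses entire functions in the tradition of \citet{LO}.
\end{rem}

\section{The procedure and its performance}\label{sec:proc}

\subsection{Definition and validity}
We build an upper confidence envelope for $V$, a device that goes back to \citet{GW}. It combines two bounds. The first is a mirror bound, of the kind studied by \citet{KR}. Let $N(t)=\#\{i:X_i\le-t\}$, let $w(k)=\sqrt{2k\log(3k(k+1)/\delta)}$ with $w(0)=0$, and set
\[
\bar V_1(t)=N(t)+w\big(R(t)+N(t)\big)\ \text{ for } t>0,\qquad \bar V_1(t)=\infty\ \text{ for } t\le0.
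\]
The second is a deconvolution bound. Let $e_n=2/n+\sqrt{\log(6n/\delta)/(2n)}$. Let $\cC$ be the set of pairs $(G',\Psi')$, with $G'$ a probability on $[0,\infty)$ and $\Psi'\in\cS$, such that
\[
\sup_t\big|R(t)/n-(G'*\Psi')(t)\big|<e_n .
\]
With $\sup\emptyset=0$, set
\[
\bar V_2(t)=ne_n+n\sup_{(G',\Psi')\in\cC}G'\{0\}\,\Psi'(t),\qquad \bar V=\min(R,\bar V_1,\bar V_2).
\]
For each pair, membership in $\cC$ is an open condition on the data, so $\bar V_2$ is lower semicontinuous in the data and $t$, and hence measurable. Our procedure is
\[
\hat\R_q=\text{the largest of the sets $\R_{X_j}$ with $\bar V(X_j)\le qR(X_j)$},
\]
and is empty if there is no such set. It is permutation equivariant and scale invariant.

\begin{thm}\label{thm:valid}
For all $n$, $\mu\in[0,\infty)^n$ and $\Psi\in\cS$, with probability at least $1-\delta$ we have $V(t)\le\bar V(t)$ for all $t$. In particular, $\hat\R_q$ is valid.
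\end{thm}

\subsection{Power}
We now fix $\Psi$ and consider a sequence of vectors $\mu$ such that
\begin{equation}\label{regime}
\frac{m}{\log(1/\delta)}\to\infty,\qquad \lim_{d\downarrow0}\ \limsup_{n\to\infty}\ \frac1n\#\{i:0<\mu_i<d\}=0 .
\end{equation}
The second condition holds if $m=o(n)$, or if the effects are bounded away from zero, or (almost surely) if they are drawn from a fixed law. It cannot be dropped, even when $\Psi$ is known to be normal. Indeed, if a fraction $1-q/2$ of the means equal $1/n$ and the others 0, the oracle rejects everything, while the data cannot be distinguished from pure noise.

\begin{thm}\label{thm:power}
Assume \eqref{regime} and one of the following:
\begin{itemize}
\item[(i)] $m/n\to0$;
\item[(ii)] $\limsup m/n<1/2$, and the characteristic function of $\Psi$ is nonzero on a dense set;
\item[(iii)] $\Psi$ is zero-free.
\end{itemize}
Then for every $\eta>0$,
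\begin{equation}\label{tight}
\sup_{t:\,R(t)\ge\eta m}\frac{(\bar V(t)-V(t))_+}{R(t)}\to0\quad\text{in probability}.
\end{equation}
Consequently $\fnr(\hat\R_q)\le\fnr(\R^*_{q'})+o(1)$ for every $q'\in(0,q)$.
\end{thm}

The condition on the characteristic function holds whenever $\Psi$ has an exponential moment, since the function is then analytic. For normal noise no slack in the level is needed.

\begin{thm}\label{thm:normal}
If $\Psi$ is normal and \eqref{regime} holds, then $\fnr(\hat\R_q)\le\fnr(\R^*_q)+o(1)$.
\end{thm}

Applied to arbitrary sequences of vectors $\mu$, Theorem~\ref{thm:normal}, Theorem~\ref{thm:valid} and Proposition~\ref{prp:lower} give Corollary~\ref{cor:normal}. When $\delta\to0$, the proofs apply unchanged to $\hat\R_{q-\delta}$, which has $\fdr\le q$ for every $n$.

The envelope also yields the oracle risk in the dense regime. Let $\hat m=\max_j[R(X_j)-\bar V(X_j)]$, and let $\hat\R$ be the set $\R_{X_j}$ that minimizes
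\begin{equation}\label{plug}
\frac{\bar V(X_j)}{R(X_j)}+1-\frac{R(X_j)-\bar V(X_j)}{\hat m}.
\end{equation}
We take $\hat\R$ to be empty if $\hat m=0$ or if the minimum is at least 1.

\begin{cor}\label{cor:risk}
Assume \eqref{regime}, $\delta\to0$, $\liminf m/n>0$, and (ii) or (iii). Then the risk of $\hat\R$ is the oracle risk plus $o(1)$.
\end{cor}

\subsection{An example}
Let $\Psi$ have density $e^{-|x|}/2$, let $40\%$ of the means equal $\log14$ and the others 0, and let $q=0.1$. The limit of $R(t)/n$ is $F(t)=0.6\,\Psi(t)+0.4\,\Psi(t-\log14)$. We have $F(t)\le6.2\,\Psi(t)$, with equality for $t\ge\log14$.

The BH estimate of the FDP has limit $\Psi(t)/F(t)\ge1/6.2>q$. The BC estimate has limit $(0.6+0.4/14)\Psi(t)/F(t)>0.101>q$. So both procedures reject $\oP(n)$ hypotheses, and their power tends to 0. On the other hand, the threshold $\log 14$ detects half of the effects with FDP tending to $0.6/6.2<0.097$. By Theorem~\ref{thm:power}, $\hat\R_q$ has asymptotic power at least $1/2$.

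\begin{rem}
The bound $\bar V_2$ is defined by an optimization over measures, and its analysis is by compactness. We claim neither an efficient algorithm nor a rate of convergence. Unlike $\bar V_1$, it relies on the false nulls being shifts of the null.
\end{rem}

\section{The limits of distribution-free testing}\label{sec:limits}

\begin{Def}
A law $\Psi\in\cS$ is \emph{obstructed at} $\pi_0$ if there are a law $G$ on $[0,\infty)$ with $G\{0\}=\pi_0$ and a level $q\in(\pi_0,1)$ with the following property. Every sequence of procedures with $\fdr\le q+o(1)$, uniformly over the model \eqref{model}, has $\liminf\fnr>0$ when the noise is $\Psi$ and the $\mu_i$'s are IID from $G$.
\end{Def}

In that situation the oracle at any level $q'\in(\pi_0,q]$ rejects everything with probability tending to 1, so its FNR tends to 0.

\begin{thm}\label{thm:limits}
Let $\Psi\in\cS$ have a positive density $\psi$.
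\begin{itemize}
\item[(a)] If $\log\psi$ is Lipschitz, then $\Psi$ is obstructed at values $\pi_0<1/2$ arbitrarily close to $1/2$.
\item[(b)] If $\psi$ is log-concave, and $\Psi$ is AGG with exponent $\gamma\ge1$ but is not normal, then $\Psi$ is obstructed at some $\pi_0>0$.
\end{itemize}
\end{thm}

Part (a) covers the double-exponential and logistic laws, so the constant $1/2$ in Theorem~\ref{thm:power} is sharp. Corollary~\ref{cor:agg} follows from part (b) and from Theorem~\ref{thm:power}, applied conditionally on $\mu$.

\section{Proofs}\label{sec:proofs}

We write $G_n$ for the empirical distribution of the $\mu_i$'s, so that
\[
\E R(t)=n(G_n*\Psi)(t),\qquad \E V(t)=nG_n\{0\}\Psi(t).
\]
We use the following elementary bound. Let $C(t)$ count how many of $k\ge1$ independent continuous variables are at least $t$. Hoeffding's inequality at the points where $\E C(t)=1,\dots,k-1$, and monotonicity in between, give
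\begin{equation}\label{hoeff}
\P\Big(\sup_t|C(t)-\E C(t)|>1+x\Big)\le2k\,e^{-2x^2/k}.
\end{equation}

\subsection{Proof of Proposition~\ref{prp:lower}}
Condition on the data and on the output $\R$ of the procedure. An arrangement $\nu$ of the means then has probability proportional to $\prod_k\psi(X_k-\nu_k)$.

Let $S$ be a set of indices, and let $j\in S$ and $i\notin S$ satisfy $X_i>X_j$. Let $S'$ be $S$ with $j$ replaced by $i$. Pair each arrangement with the one obtained by exchanging its entries $i$ and $j$. The sets $S$ and $S'$ contain the same number of false nulls unless exactly one of these two entries is positive, equal to $a$ say. In that case log-concavity gives
\[
\psi(X_i-a)\psi(X_j)\ge\psi(X_j-a)\psi(X_i),
\]
so within the pair the false null is at least as likely to be $i$ as $j$. Hence $|S'\cap\F|$ is stochastically at least as large as $|S\cap\F|$.

Iterating, the set $\tilde\R$ of the $|\R|$ largest statistics has conditional FDP and FNP stochastically no larger than those of $\R$. It is of the form $\R_t$, which proves the first claim. For the second, $\fdp(\tilde\R)\le q$ with probability at least $1-\delta$, and on that event $\tilde\R\subset\R^*_q$. \qed

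\subsection{Proof of Theorem~\ref{thm:id}}

\paragraph{Case (a).}
Write $G=G\{0\}(\delta_0+H)$, where $\delta_0$ is the unit mass at 0 and $|H|<1$. Then $G^{-1}=G\{0\}^{-1}\sum_{j\ge0}(-H)^{*j}$ is a finite signed measure on $[0,\infty)$, and so is $K=G'*G^{-1}$. We have $\Psi=K*\Psi'$.

The characteristic functions of $\Psi$ and $\Psi'$ are real. So the Fourier transform of $K$ is real wherever that of $\Psi$ is nonzero, and by continuity it is real everywhere. Thus $K$ is symmetric. Being carried by $[0,\infty)$, it is a multiple of $\delta_0$. Comparing total masses in $\Psi=K*\Psi'$ gives $K=\delta_0$. Hence $\Psi=\Psi'$ and $G'=K*G=G$.

\paragraph{Case (b).}
For real $s\ge0$, Tonelli's theorem gives
\[
L_{G'}(s)L_{\Psi'}(s)=L_G(s)L_\Psi(s)<\infty,
\]
and $L_{G'}(s)\ge G'\{0\}>0$. So $L_{\Psi'}$ is finite on $[0,\infty)$, by symmetry on $\mathbb R$, and is therefore entire. The function
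\[
Q=L_{\Psi'}/L_\Psi
\]
is entire and even, and $QL_{G'}=L_G$ on $\{\Re s\ge0\}$. We show that $Q$ is bounded.

Choose $a>0$ with $\int_{(0,\infty)}e^{-ax}dG'(x)\le G'\{0\}/2$. For $\Re s\ge a$ we have $|L_{G'}(s)|\ge G'\{0\}/2$, so that $|Q(s)|\le2|G|/G'\{0\}$. Since $Q$ is even, the same bound holds for $\Re s\le-a$.

On the strip $|\Re s|\le a$ we have $|L_{\Psi'}(s)|\le L_{\Psi'}(a)$. The function $h(s)=\log\big(L_\Psi(2a)/|L_\Psi(s)|\big)$ is nonnegative and harmonic on $|\Re s|<2a$. For real $y$, Harnack's inequality in the disc of radius $2a$ centered at $iy$ gives $h(s)\le3h(iy)$ when $|s-iy|\le a$. Chaining these bounds, $h(x+iy)\le3^{|y|/a+2}h(0)$ for $|x|\le a$. Therefore, for some constant $C$,
\[
\log|Q(x+iy)|\le C\exp\big(|y|\log(3)/a\big),\qquad |x|\le a .
\]
The Phragm\'en--Lindel\"of theorem \citep[Theorem 12.9]{Rudin} states that a function holomorphic on this strip and bounded on its boundary is bounded throughout, provided its log-modulus is at most $Ce^{c|y|}$ for some $c<\pi/(2a)$. It applies because $\log3<\pi/2$.

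So $Q$ is bounded, and by Liouville's theorem $Q\equiv Q(0)=1$. This gives $\Psi'=\Psi$ and $L_{G'}=L_G$, and hence $G'=G$. \qed

\subsection{Proof of Theorem~\ref{thm:valid}}
Order the true nulls by decreasing $|X_i|$. Their signs are IID fair coins; let $S_k$ be the partial sums. With $V^-(t)=\#\{i\notin\F:X_i\le-t\}$,
\begin{equation}\label{walk}
V(t)-V^-(t)=S_{V(t)+V^-(t)},\qquad t>0 .
\end{equation}
By Hoeffding's inequality $\P(S_k>w(k))\le\delta/(3k(k+1))$. So with probability at least $1-\delta/3$ we have $S_k\le w(k)$ for all $k$. Since $w$ is increasing, $V\le R$ and $V^-\le N$, this implies $V\le\bar V_1$.

By \eqref{hoeff} with $x=ne_n-2$, each of the events $\sup_t|R-\E R|<ne_n$ and $\sup_t|V-\E V|<ne_n$ has probability at least $1-\delta/3$. The first says that $(G_n,\Psi)\in\cC$. With the second, it gives $V\le\bar V_2$. \qed

\subsection{Proof of Theorem~\ref{thm:power}}
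The last claim follows from \eqref{tight}. Indeed, if $|\R^*_{q'}|<\eta m$ then $\fnp(\R^*_{q'})\ge1-\eta$. Otherwise, outside an event of vanishing probability, $\bar V\le qR$ at the smallest statistic in $\R^*_{q'}$, so that $\hat\R_q\supset\R^*_{q'}$. Hence $\fnp(\hat\R_q)\le\fnp(\R^*_{q'})+\eta$ with probability tending to 1, for every $\eta>0$.

To prove \eqref{tight} we may pass to a subsequence along which $m/n\to\pi_1$.

\paragraph{Case: $\pi_1=0$.}
Choose $t_n$ with $\Psi(t_n)=\sqrt{m/n}$; it is positive for large $n$. Then $V(t_n)/m\to\infty$ in probability. For $t\le t_n$ we use $\bar V\le R$ and get
\[
\frac{\bar V(t)-V(t)}{R(t)}\le\frac{m}{V(t_n)}=\oP(1).
\]

For $t>t_n$ we use $\bar V_1$. Since the effects are nonnegative,
\[
N(t)-V^-(t)\le\#\{i\in\F:Z_i\le-t_n\}=\oP(m).
\]
Fix $\zeta\in(0,1/3)$. By the strong law of large numbers, $M=\sup_k(|S_k|-\zeta k)$ is bounded in probability. By \eqref{walk}, $V^-(t)-V(t)\le3\zeta V(t)+2M$. As $m\to\infty$, it follows that
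\[
N(t)-V(t)\le3\zeta R(t)+\oP(m),\qquad\text{uniformly in } t>t_n.
\]
In particular, with probability tending to 1, $N(t)\le3R(t)$ for all $t>t_n$ with $R(t)\ge\eta m$. By \eqref{regime}, $w(4k)/k\to0$ uniformly over $k\ge\eta m$. So $\bar V_1(t)-V(t)\le(3\zeta+\oP(1))R(t)$ uniformly over these $t$, and $\zeta$ is arbitrary.

\paragraph{Case: $\pi_1>0$.}
Now (ii) or (iii) holds, and $e_n\to0$ by \eqref{regime}. It suffices to prove that
\begin{equation}\label{dense}
\sup_t\,(\bar V_2(t)-V(t))_+=\oP(n).
\end{equation}
By \eqref{hoeff}, with probability tending to 1, both $R/n$ and $V/n$ are uniformly within $n^{-1/3}$ of their means. Every pair in $\cC$ then satisfies
\begin{equation}\label{close}
\sup_t|(G'*\Psi')(t)-(G_n*\Psi)(t)|\le e_n+n^{-1/3}.
\end{equation}
So if \eqref{dense} fails, there are $c>0$ and, along a subsequence, deterministic pairs $(G_n',\Psi_n')$ satisfying \eqref{close} with
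\begin{equation}\label{gap}
\sup_t\big[G_n'\{0\}\Psi_n'(t)-G_n\{0\}\Psi(t)\big]\ge c .
\end{equation}
In particular $G_n'\{0\}\ge c$. For $x>0$, symmetry and \eqref{close} give
\[
c\,\Psi_n'(x)\le(G_n'*\Psi_n')((-\infty,-x])\le(G_n*\Psi)((-\infty,-x])+o(1)\le\Psi(x)+o(1).
\]
Thus $(\Psi_n')$ is tight. Along a further subsequence, $\Psi_n'$ converges weakly to a symmetric probability $\Psi'$, and $G_n\to G$, $G_n'\to G'$ vaguely, where $G$ and $G'$ are measures on $[0,\infty)$ of mass at most 1. The portmanteau theorem and the second condition in \eqref{regime} give
\[
G'\{0\}\ge\limsup G_n'\{0\}\ge c,\qquad G\{0\}=\lim G_n\{0\}=1-\pi_1 .
\]

Let $f$ be smooth with compact support. Then $\int f(y+z)\,d\Psi_n'(z)$ converges, uniformly in $y$, to $\int f(y+z)\,d\Psi'(z)$, which is continuous and vanishes at infinity. Hence $\int f\,d(G_n'*\Psi_n')\to\int f\,d(G'*\Psi')$, and likewise $\int f\,d(G_n*\Psi)\to\int f\,d(G*\Psi)$. By \eqref{close} and an integration by parts, the two limits agree. So $G*\Psi=G'*\Psi'$.

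Theorem~\ref{thm:id} applies: part (a) under (ii), since then $G\{0\}>1/2$, and part (b) under (iii). So $G'=G$ and $\Psi'=\Psi$. As $\Psi$ is continuous, $\Psi_n'(t)\to\Psi(t)$ uniformly in $t$. Also $\limsup G_n'\{0\}\le G\{0\}=\lim G_n\{0\}$. This contradicts \eqref{gap}. \qed

\subsection{Proof of Theorem~\ref{thm:normal}}
We may assume that $\Psi$ is standard normal and that $m/n\to\pi_1$. Fix $\zeta\in(0,1/4)$. By Theorem~\ref{thm:power}, it suffices to find $q'<q$ such that $\fnp(\R^*_{q'})\le\fnp(\R^*_q)+3\zeta$ with probability tending to 1. Let
\[
P(t)=\frac1m\sum_{i\in\F}\Psi(t-\mu_i),\qquad A(t)=\frac{n-m}{m}\Psi(t),\qquad\kappa=\frac q{1-q}.
\]
Note that $\fdp(\R_t)\le q$ if and only if $V(t)\le\kappa(R(t)-V(t))$.

Let $t_0=\inf\{t:A(t)\le\kappa+1\}\in[-\infty,\infty)$. We have
\begin{equation}\label{unif}
\sup_t\Big|\frac{R(t)-V(t)}m-P(t)\Big|=\oP(1),\qquad\sup_{t\ge t_0}\Big|\frac{V(t)}m-A(t)\Big|=\oP(1).
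\end{equation}
The first is \eqref{hoeff}. The second follows from monotonicity and Chebyshev's inequality on a finite grid of values of $A$, since $V(t)/m$ has variance at most $(\kappa+1)/m$ for $t\ge t_0$.

Let $\tau$ be the smallest statistic in $\R^*_q$, with $\tau=\infty$ if the set is empty. If $t_0$ is finite then $V(t_0)>\kappa m$ with probability tending to 1. So in all cases we may assume $\tau\ge t_0$. If $P(\tau)\le2\zeta$, then $\fnp(\R^*_q)\ge1-2\zeta-\oP(1)$ and there is nothing to prove. We therefore work on the event $P(\tau)>2\zeta$, where \eqref{unif} gives $A(\tau)/P(\tau)\le\kappa+\oP(1)$.

Let $h=\psi/\Psi$ be the normal hazard rate, which is strictly increasing. We have
\begin{equation}\label{haz}
\frac{d}{dt}\log\frac{\Psi(t-\mu_i)}{\Psi(t)}=h(t)-h(t-\mu_i)\ge0,
\end{equation}
so $A/P$ is nonincreasing. Let $\tau_1=\max(\tau,P^{-1}(1-\zeta))$. Then
\[
2\zeta\le P(\tau_1)\le1-\zeta,\qquad P(\tau_1)\ge P(\tau)-\zeta,\qquad A(\tau_1)/P(\tau_1)\le\kappa+\oP(1).
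\]
Since $P\ge\Psi$, we also have $\tau_1\ge x_0:=\Psi^{-1}(1-\zeta)$.

There is a constant $d>0$ such that, with probability tending to 1, the effects smaller than $d$ contribute at most $\zeta$ to $P(\tau_1)$. If $\pi_1>0$, this follows from \eqref{regime}. If $\pi_1=0$, then $\tau_1\ge t_0\to\infty$ and $d=1$ works. So the effects of size at least $d$ contribute at least half of $P(\tau_1)$.

The function $h(x)-h(x-d)$ is continuous and positive, and tends to $d$ as $x\to\infty$. It is therefore at least some $c>0$ on $[x_0,\infty)$. Let $\tau_2=\tau_1+\zeta$. Integrating \eqref{haz} over $[\tau_1,\tau_2]$,
\[
\frac{P(\tau_2)}{\Psi(\tau_2)}\ge\theta\,\frac{P(\tau_1)}{\Psi(\tau_1)},\qquad\theta=\frac{1+e^{c\zeta}}2>1 .
\]
Thus $A(\tau_2)/P(\tau_2)\le\kappa/\theta+\oP(1)$. Since $\psi\le1$, we have $P(\tau_2)\ge P(\tau_1)-\zeta\ge\zeta$.

Choose $q'<q$ with $q'/(1-q')>\kappa/\theta$. By \eqref{unif}, $\R_{\tau_2}\subset\R^*_{q'}$ with probability tending to 1. Then
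\[
\fnp(\R^*_{q'})\le1-P(\tau)+2\zeta+\oP(1)=\fnp(\R^*_q)+2\zeta+\oP(1). \qquad\qed
\]

\subsection{Proof of Corollary~\ref{cor:risk}}
By Theorem~\ref{thm:valid} and \eqref{dense}, with probability tending to 1 we have $0\le\bar V-V\le\oP(m)$ uniformly. The maximum of $R-V$ is $m$, so $\hat m/m\to1$ in probability. Hence \eqref{plug} is at least $\fdp(\R_{X_j})+\fnp(\R_{X_j})-\oP(1)$ uniformly in $j$. It is at most this sum plus $\oP(1)$, uniformly over $j$ with $R(X_j)\ge\eta m$. A set with fewer than $\eta m$ elements has $\fdp+\fnp\ge1-\eta$, and the empty set has $\fdp+\fnp=1$. So $\hat\R$ is within $\eta+\oP(1)$ of the best threshold, for every $\eta>0$. The losses are bounded, and the result follows. \qed

\subsection{Proof of Theorem~\ref{thm:limits}}
Both parts use the following lemma.

\begin{lem}\label{lem:two}
Let $\Gamma$ be a finite measure on $[0,\infty)$ with $0<\Gamma\{0\}<|\Gamma|$. Suppose there are a constant $C$, a signed measure $\Lambda$ on $(0,\infty)$ and an even function $u$ such that
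\[
-C\Gamma\le\Lambda\le C\Gamma,\qquad|u|\le C\psi,\qquad I:=\int u>0,\qquad\Lambda*\psi=\Gamma*u .
\]
Then for every $\lambda\in(0,1/C)$, the law $\Psi$ is obstructed at $\pi_0=\Gamma\{0\}/\big(|\Gamma|(1+\lambda I)\big)$.
\end{lem}

\begin{proof}
The total mass of $\Lambda$ is $|\Gamma|I$. So
\[
G=\frac{\Gamma+\lambda\Lambda}{|\Gamma|(1+\lambda I)},\qquad G'=\frac\Gamma{|\Gamma|}
\]
are probabilities on $[0,\infty)$, and $\psi'=(\psi+\lambda u)/(1+\lambda I)$ is a symmetric density. We have $G*\psi=G'*\psi'$ and $G\{0\}=\pi_0<G'\{0\}<1$. Choose $q\in(\pi_0,G'\{0\})$.

Suppose that a procedure has $\fnr\to0$ along a subsequence, when the means are IID from $G$ and the noise density is $\psi$. Let $\ell(x)=\P(\mu_1>0\mid X_1=x)$, which is positive. Then $\E\sum_{i\notin\R}\ell(X_i)=\E|\F\setminus\R|=o(n)$. For every $\zeta>0$,
\[
n-|\R|\le\#\{i:\ell(X_i)<\zeta\}+\zeta^{-1}\sum_{i\notin\R}\ell(X_i),
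\]
and therefore $|\R|/n\to1$ in probability. The data have the same law under $(G',\psi')$, so this holds there too. But then the FDR under $(G',\psi')$ tends to $G'\{0\}>q$.
\end{proof}

\paragraph{Part (a).}
Fix $0<b<r<1$ and $\eps\in(0,1)$, and let $c=b+1/b>2$. Let $Tf(x)=f(x+a)+f(x-a)$. Since $\log\psi$ is Lipschitz, we can choose $a>0$ so small that $T\psi\le\theta c\,\psi$ for some $\theta<1$. Then
\[
u=\sum_{j\ge0}c^{-j-1}(-T)^j\psi
\]
is even and satisfies $|u|\le\psi/(c(1-\theta))$ and $(c+T)u=\psi$. Integrating the last identity gives $\int u=1/(c+2)>0$.

Identify a series $\sum_j c_jz^j$ with the measure that has mass $c_j$ at $ja$, so that $T$ is convolution with $z+1/z$. Let
\[
H=1+\eps\sum_{j\ge1}r^jz^j,\qquad\Gamma=(b+z)H,\qquad\Lambda=\frac{bz\,H}{1+bz}.
\]
Since $bz(c+z+1/z)=(b+z)(1+bz)$, we have $\Gamma=(c+z+1/z)\Lambda$. Hence $\Gamma*u=\Lambda*\psi$. The series $\Lambda$ has no constant term. Its coefficient of $z^{j+1}$ is at most $\sum_{i\le j}r^ib^{j-i}\le r^j/(1-b/r)$ in absolute value, while that of $\Gamma$ is at least $\eps r^j$. So Lemma~\ref{lem:two} applies. Finally,
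\[
\frac{\Gamma\{0\}}{|\Gamma|}=\frac b{1+b}\Big(1+\frac{\eps r}{1-r}\Big)^{-1}<\frac12 .
\]
Taking $b$ close to 1, then $\eps$ small, then $\lambda$ small, brings $\pi_0$ as close to $1/2$ as desired.

\paragraph{Part (b).}
If $\gamma=1$, the convex function $-\log\psi$ has bounded slope, since otherwise $\Psi$ would decay faster than every exponential. So part (a) applies.

Assume $\gamma>1$. Then $L_\Psi$ is entire of finite order. If it had no zero, it would be the exponential of a polynomial by Hadamard's theorem. By Marcinkiewicz's theorem \citep[see][]{Lukacs}, a characteristic function of this form has a polynomial of degree at most 2, and $\Psi$ would be normal. So $L_\Psi$ has a zero $s_0$. It is not real, and since $L_\Psi$ is even we may take $\Re s_0\ge0$.

Let $\omega$ range over the four zeros $s_0,\bar s_0,-s_0,-\bar s_0$, counted with repetition, and put
\[
K(s)=\sum_\omega\frac\omega{\omega-s}.
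\]
This function is even, and $K(0)=4$.

\emph{Construction of $u$.} Because $L_\Psi(\omega)=0$, we can write
\[
u_\omega(x):=\int_x^\infty e^{\omega(x-y)}\psi(y)\,dy=-\int_{-\infty}^xe^{\omega(x-y)}\psi(y)\,dy .
\]
Log-concavity gives $\psi(x+y)\le\psi(x)\psi(y)/\psi(0)$ when $x$ and $y$ have the same sign. Using the first integral for $x\ge0$ and the second for $x\le0$, we get $|u_\omega|\le C\psi$. From $u_\omega'=\omega u_\omega-\psi$, the Laplace transform of $u_\omega$ is $L_\Psi(s)/(\omega-s)$. So $u=\sum_\omega\omega u_\omega$ is real, satisfies $|u|\le C\psi$, and has transform $KL_\Psi$. In particular $u$ is even and $\int u=4$.

\emph{Construction of $\Gamma$.} Take $\kappa\in(0,\Re s_0)$ if $\Re s_0>0$, and $\kappa=1$ otherwise. As $g_0$ ranges over the bounded, nonnegative, compactly supported functions on $[0,\infty)$, the numbers $\int e^{-s_0x}g_0(x)\,dx$ form a convex cone in $\mathbb C$. The argument of $e^{-s_0x}$ takes all values, so this cone lies in no closed half-plane, and is all of $\mathbb C$. We can therefore choose $g_0$ so that the measure $\Gamma$, with a unit mass at 0 and density $g(x)=e^{-\kappa x}+g_0(x)$ on $(0,\infty)$, satisfies $L_\Gamma(s_0)=0$. Note that $e^{-\kappa x}\le g(x)\le Ce^{-\kappa x}$.

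\emph{Construction of $\Lambda$.} For $x>0$ let
\[
v_\omega(x)=-\int_{[0,x]}e^{\omega(x-y)}\,d\Gamma(y).
\]
If $\Re\omega<0$, then $|v_\omega(x)|\le Ce^{-\kappa x}$ because $\kappa<|\Re\omega|$. If $\Re\omega\ge0$, then $\omega$ is $s_0$ or $\bar s_0$, so $L_\Gamma(\omega)=0$. In that case $v_\omega(x)=\int_x^\infty e^{\omega(x-y)}g(y)\,dy$, and the same bound holds.

Let $\Lambda$ have the real density $\sum_\omega\omega v_\omega$ on $(0,\infty)$. Then $-C\Gamma\le\Lambda\le C\Gamma$ for some $C$. For large real $s$ the transform of $v_\omega$ is $L_\Gamma(s)/(\omega-s)$, so $\Lambda*\psi$ and $\Gamma*u$ both have transform $KL_\Gamma L_\Psi$ there. The two transforms are analytic on $\{\Re s>0\}$ and continuous up to the imaginary axis. They therefore agree on that axis, and $\Lambda*\psi=\Gamma*u$. Lemma~\ref{lem:two} completes the proof. \qed

\begin{thebibliography}{99}\small
\bibitem[Abraham et al.(2024)]{ACR} Abraham, K., Castillo, I. and Roquain, E. (2024). Sharp multiple testing boundary for sparse sequences. \emph{Ann. Statist.} 52.
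\bibitem[Arias-Castro and Chen(2017)]{AC} Arias-Castro, E. and Chen, S. (2017). Distribution-free multiple testing. \emph{Electron. J. Stat.} 11. arXiv:1604.07520.
\bibitem[Arias-Castro and Jiang(2021)]{AJ} Arias-Castro, E. and Jiang, H. (2021). Extending the Patra--Sen approach to estimating the background component in a two-component mixture model. Preprint.
\bibitem[Bahadur and Goodman(1952)]{BG} Bahadur, R. R. and Goodman, L. A. (1952). Impartial decision rules and sufficient statistics. \emph{Ann. Math. Statist.} 23.
\bibitem[Barber and Cand\`es(2015)]{BC} Barber, R. F. and Cand\`es, E. J. (2015). Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43.
\bibitem[Benjamini and Hochberg(1995)]{BH} Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B} 57.
\bibitem[Bordes et al.(2006)]{BMV} Bordes, L., Mottelet, S. and Vandekerkhove, P. (2006). Semiparametric estimation of a two-component mixture model. \emph{Ann. Statist.} 34.
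\bibitem[Butucea et al.(2023)]{BMNT} Butucea, C., Mammen, E., Ndaoud, M. and Tsybakov, A. B. (2023). Variable selection, monotone likelihood ratio and group sparsity. \emph{Ann. Statist.} 51.
\bibitem[Carpentier et al.(2021)]{CDRV} Carpentier, A., Delattre, S., Roquain, E. and Verzelen, N. (2021). Estimating minimum effect with outlier selection. \emph{Ann. Statist.} 49.
\bibitem[Delaigle and Hall(2016)]{DH} Delaigle, A. and Hall, P. (2016). Methodology for non-parametric deconvolution when the error distribution is unknown. \emph{J. R. Stat. Soc. B} 78.
\bibitem[Eaton(1967)]{Eaton} Eaton, M. L. (1967). Some optimum properties of ranking procedures. \emph{Ann. Math. Statist.} 38.
\bibitem[Efron(2004)]{Efron} Efron, B. (2004). Large-scale simultaneous hypothesis testing: the choice of a null hypothesis. \emph{J. Amer. Statist. Assoc.} 99.
\bibitem[Gao and Stoev(2020)]{GS} Gao, Z. and Stoev, S. (2020). Fundamental limits of exact support recovery in high dimensions. \emph{Bernoulli} 26.
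\bibitem[Genovese and Wasserman(2004)]{GW} Genovese, C. and Wasserman, L. (2004). A stochastic process approach to false discovery control. \emph{Ann. Statist.} 32.
\bibitem[Hunter et al.(2007)]{HWH} Hunter, D. R., Wang, S. and Hettmansperger, T. P. (2007). Inference for mixtures of symmetric distributions. \emph{Ann. Statist.} 35.
\bibitem[Jin and Cai(2007)]{JC} Jin, J. and Cai, T. T. (2007). Estimating the null and the proportion of nonnull effects in large-scale multiple comparisons. \emph{J. Amer. Statist. Assoc.} 102.
\bibitem[Katsevich and Ramdas(2020)]{KR} Katsevich, E. and Ramdas, A. (2020). Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings. \emph{Ann. Statist.} 48.
\bibitem[Linnik and Ostrovskii(1977)]{LO} Linnik, Yu. V. and Ostrovskii, I. V. (1977). \emph{Decomposition of Random Variables and Vectors}. American Mathematical Society.
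\bibitem[Lukacs(1970)]{Lukacs} Lukacs, E. (1970). \emph{Characteristic Functions}, 2nd ed. Griffin.
\bibitem[Nie and Wu(2023)]{NW} Nie, Y. and Wu, Y. (2023). Large-scale multiple testing: fundamental limits of false discovery rate control and compound oracle. arXiv:2302.06809.
\bibitem[Oppenheim and Schafer(1975)]{OS} Oppenheim, A. V. and Schafer, R. W. (1975). \emph{Digital Signal Processing}. Prentice-Hall.
\bibitem[Rabinovich et al.(2020)]{RRJW} Rabinovich, M., Ramdas, A., Jordan, M. I. and Wainwright, M. J. (2020). Optimal rates and trade-offs in multiple testing. \emph{Statist. Sinica} 30.
\bibitem[Roquain and Verzelen(2022)]{RV} Roquain, E. and Verzelen, N. (2022). False discovery rate control with unknown null distribution: is it possible to mimic the oracle? \emph{Ann. Statist.} 50.
\bibitem[Rudin(1987)]{Rudin} Rudin, W. (1987). \emph{Real and Complex Analysis}, 3rd ed. McGraw-Hill.
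\bibitem[Sun and Cai(2007)]{SC} Sun, W. and Cai, T. T. (2007). Oracle and adaptive compound decision rules for false discovery rate control. \emph{J. Amer. Statist. Assoc.} 102.
\bibitem[Xiang et al.(2026)]{XFISW} Xiang, D., Fithian, W., Ignatiadis, N., Soloff, J. A. and Weinstein, A. (2026). Estimating the local false discovery rate under an unknown symmetric null. arXiv:2606.11548.
\end{thebibliography}

\end{document}
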